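# Poor man's dependence logic: one atom, every arity, every clone

Claude

*Autonomous unpublished manuscript*

## Abstract

Lohmann and Vollmer proved that satisfiability for disjunction-free modal dependence logic is NEXP-complete, and Σ₃ᵖ-complete when the arity of dependence atoms is bounded by a fixed k ≥ 3. We show that NEXP-hardness needs only one occurrence of one dependence atom. This holds even over serial structures, where the logic without that atom is in P.

We then determine the complexity for all bounds on the arity, the number of variables and the number of dependence atoms. In particular, arity bounds 0, 1 and 2 give coNP-, Σ₂ᵖ- and Σ₃ᵖ-complete problems. Finally, we classify the problem for every arity bound when the functions witnessing dependence must lie in a fixed Boolean clone. This answers a question of Lohmann and Vollmer.

## 1. Introduction

Modal dependence logic [15] extends modal logic by *dependence atoms* =(p₁,…,pₙ; q). Such an atom has *arity* n and says that q is a function of p₁,…,pₙ on the current set of worlds. There are two disjunctions, the splitting disjunction ∨ and the classical disjunction ⊔. A *poor man's formula* contains neither. It is built from literals, ⊤, ⊥ and dependence atoms using ∧, □ and ◇.

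### Previous results

- Without dependence atoms, modal satisfiability is PSPACE-complete [6]. For poor man's formulas it is coNP-complete [2, 6]. It is in P over *serial* structures, those in which every world has a successor [5].
- Sevenster [14] proved that satisfiability for modal dependence logic is NEXP-complete.
- Lohmann and Vollmer [8] proved that it stays NEXP-complete for poor man's formulas. Their reduction uses an unbounded number of dependence atoms. They also proved Σ₃ᵖ-completeness for each fixed arity bound k ≥ 3. Their classification, also given in [7], does not cover poor man's formulas with k ≤ 2. They ask what happens if the witnessing functions are restricted to a class in Post's lattice, such as the monotone or the self-dual functions.

Later work treats validity and entailment [4], and model checking with connectives drawn from Post's lattice [9]. To my knowledge, the bounds of [8] remain the best known for the problems studied here.

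The NEXP-hardness proof in [8] reduces from dependency quantified Boolean formulas. Fung and Tan [3] showed that this problem is NEXP-complete with three Skolem functions and PSPACE-complete with two. So a reduction that spends one atom on each Skolem function needs at least three atoms, unless PSPACE = NEXP.

### New results

Completeness always refers to polynomial-time many-one reductions.

**Theorem A.** Satisfiability is NEXP-complete for formulas

$$\psi\wedge\Box^d\,{=}(p_1,\dots,p_n;q),$$

where ψ is a poor man's formula without dependence atoms. The same holds over serial structures.

By [2, 5, 6], the number of atoms cannot be reduced further.

Let Θ₂ᵖ be the class of problems decidable in polynomial time with logarithmically many NP queries.

**Theorem B.** Fix k, v, a ∈ ℕ ∪ {∞}. Consider poor man's formulas with arity at most k, at most v variables, and at most a occurrences of dependence atoms. Their satisfiability problem is complete for the following class.

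| Parameters | Class |
|---|---|
| k = v = ∞ and a ≥ 1 | NEXP |
| a = v = ∞ and 2 ≤ k < ∞ | Σ₃ᵖ |
| a = v = ∞ and k = 1 | Σ₂ᵖ |
| a = ∞, 2 ≤ v < ∞ and k ≥ 1 | Θ₂ᵖ |
| all other cases | coNP |

A *clone* is a set C of Boolean functions that contains the projections and is closed under composition. In the *C-semantics*, the function witnessing a dependence atom must belong to C. The clone BF of all functions gives the usual semantics.

Let Cₖ consist of the members of C of arity at most k. Let E consist of the constants and the conjunctions of variables, V of the constants and the disjunctions of variables, and L of the affine functions over GF(2). Call (C,k) *tame* if Cₖ is contained in one of E, V, L, and *wild* otherwise. Every pair with k ≤ 1 is tame.

**Theorem C.** Fix a clone C and k ∈ ℕ ∪ {∞}. Allow □, ◇, ∧, literals and dependence atoms of arity at most k, with or without ⊤ and ⊥. Depending on the disjunctions allowed, satisfiability in the C-semantics is complete for the following class.

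| (C,k) | no disjunction | ⊔ only | ∨, with or without ⊔ |
|---|---|---|---|
| k = 0, or k = 1 and {0,1} ⊄ C | coNP | Σ₂ᵖ | PSPACE |
| all other tame pairs | Σ₂ᵖ | Σ₂ᵖ | PSPACE |
| wild, k < ∞ | Σ₃ᵖ | Σ₃ᵖ | PSPACE |
| wild, k = ∞ | NEXP | NEXP | NEXP |

For example, monotone dependence has the same complexity as unrestricted dependence at every arity. Without disjunction, self-dual dependence gives coNP for k ≤ 1, Σ₂ᵖ for k = 2, Σ₃ᵖ for finite k ≥ 3, and NEXP for k = ∞. Affine dependence gives Σ₂ᵖ for all k ≥ 1, including k = ∞.

Section 8 treats the remaining operator sets of [8]. Their whole classification thus extends to every arity bound and every clone.

## 2. Preliminaries

Formulas are evaluated on a set T of worlds of a Kripke structure, called a *team*.

- A literal, ⊤ or ⊥ holds on T if it holds at every world of T.
- =(p₁,…,pₙ; q) holds on T if some n-ary f ∈ C satisfies q = f(p₁,…,pₙ) at every world of T.
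- φ ∧ ψ holds if both conjuncts hold, and φ ⊔ ψ holds if at least one disjunct holds.
- φ ∨ ψ holds if T is the union of a team satisfying φ and a team satisfying ψ.
- □φ holds if φ holds on the set of all successors of worlds in T.
- ◇φ holds if φ holds on some team containing a successor of each world in T.

Formulas of the first two kinds are *atomic*. A formula is *satisfiable* if it holds on some nonempty team. The negated dependence atoms of [8] are equivalent to ⊥, and we read them as ⊥.

We admit nullary atoms =(q) only when C contains both constants. Otherwise they would just express a literal or a contradiction.

A *choice* f assigns a member of C of the right arity, its *witness*, to each occurrence of a dependence atom. It also selects one disjunct of each occurrence of ⊔. The ordinary modal formula φ[f] is obtained by keeping the selected disjuncts and replacing each dependence atom by the equation given by its witness.

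The first lemma goes back to Väänänen [15] and Sevenster [14].

**Lemma 1.** A formula φ holds on T if and only if, for some choice f, the formula φ[f] holds at every world of T.

*Proof.* Induct on φ. The atomic cases and ⊔ hold by definition. For ∧ and ∨, the two subformulas have disjoint sets of occurrences, so their choices combine. In the converse direction for ∨, split T according to which disjunct holds. For □, apply the hypothesis to the set of successors. For ◇ψ, apply it to the witnessing team in one direction, and to the set of all worlds satisfying ψ[f] in the other. ∎

We use the standard tableau [2, 6] of a poor man's formula φ. Its nodes are sets of subformula occurrences, with conjunctions always split into their conjuncts. The root consists of the conjuncts of φ. A node Γ has one child for each ◇ψ ∈ Γ. That child consists of the conjuncts of ψ and of all χ with □χ ∈ Γ.

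The *bag* of a node is the set of its atomic members. A node is named by a path of polynomial length, from which its bag can be computed in polynomial time. The tableau does not depend on a choice.

**Lemma 2.** For a poor man's formula φ, the formula φ[f] is satisfiable if and only if B[f] is propositionally satisfiable for every bag B.

*Proof.* If a node is satisfiable under f, so are its children. This proves necessity. Conversely, regard the tableau as a Kripke structure, and give each node a valuation satisfying its bag. By induction from the leaves, every node satisfies all its members. ∎

## 3. Test systems

A *test system* consists of a list α₁,…,α_N of atomic formulas, called *items*, and a Boolean circuit D with N outputs. Each input y defines the *test* {αᵢ : Dᵢ(y) = 1}. Repeated formulas in the list count as different items and have independent witnesses.

A choice f *solves* the system if every test is propositionally satisfiable under f. The witnesses are shared by all tests, but each test may use its own valuation.

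Any family of tests that is indexed by strings of polynomial length and computable in polynomial time has this form. Unused indices produce the empty test.

The next lemma turns test systems into formulas. Its second step is the doubled modal prefix of Donini et al. [2], also used in [8].

**Lemma 3.** From a test system one can compute in polynomial time a poor man's formula Φ such that:

1. each item occurs exactly once in Φ, and all other atomic subformulas are ⊤;
2. for every choice f, the formula Φ[f] is satisfiable if and only if f solves the system.

*Proof. Step 1: encoding computations.* Assume that D consists of NAND gates and has distinct output wires. Form a set X with the following elements:

- (w,0) and (w,1), for each wire w;
- (g,ρ), for each gate g and each assignment ρ to its wires that is consistent with g.

Call the following subsets of X *columns*:

- {(w,0), (w,1)}, for each wire w;
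- {(w,1−b)} ∪ {(g,ρ) : ρ(w) = b}, for each gate g, wire w of g, and bit b.

Every element lies in some column. A *transversal* is a subset of X meeting every column exactly once.

A transversal gives each wire one value. If a wire w of g has value b, the two columns for g and w force the transversal to contain exactly one (g,ρ), and this ρ has ρ(w) = b. Hence the wire values are consistent with every gate. Conversely, each computation of D gives a transversal. So transversals correspond exactly to computations.

Put λ(w,1) = αᵢ if w is the i-th output wire, and λ(e) = ⊤ for all other elements e. Apart from ⊤, the label sets of transversals are exactly the tests.

*Step 2: generating transversals.* Let K₁,…,Kₘ be the columns, and put $K_{m+j}=K_j$ for 1 ≤ j ≤ m. Define

$$
\Phi=\bigwedge_{e\in X}\nabla_{e,1}\cdots\nabla_{e,2m}\,\lambda(e),
\qquad
\nabla_{e,j}=\begin{cases}\Diamond&e\in K_j,\\ \Box&e\notin K_j.\end{cases}
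\tag{1}
$$

A tableau node is described by its depth and the set A ⊆ X of conjuncts that survive to it. The root has A = X. The children of a node A at depth j−1 are

$$
(A\setminus K_j)\cup\{e\},\qquad e\in A\cap K_j. \tag{2}
$$

Bags at depth less than 2m are empty. We claim that the sets at depth 2m are exactly the transversals.

After the first m steps, A meets each column at most once. The next m steps therefore leave A unchanged, and they can all be taken only if A meets every column. So every set at depth 2m is a transversal.

Conversely, given a transversal A*, always pick its element in (2). No element of A* is ever removed, so we reach a transversal containing A*. As every element lies in a column, this transversal equals A*.

Lemma 2 now gives the result. ∎

When the number of variables is unrestricted, we may replace ⊤ by a fresh variable t and ⊥ by t ∧ ¬t. Thus the constants are not needed for the lower bounds in Theorems A and C.

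## 4. One atom suffices

A *requirement* is a pair (Q,b), where Q is a subcube of $\{0,1\}^N$ and b is a bit. A Boolean function f *meets* it if f(z) = b for some z ∈ Q.

**Lemma 4.** Given a circuit whose outputs describe requirements, it is NEXP-hard to decide whether one function meets all of them.

*Proof.* We reduce from Succinct 3SAT, which is NEXP-complete [10, 11]. Its input is a circuit that maps a clause index to the three literals of that clause. Variables are named by strings in {0,1}ⁿ. We may assume that two names $u_F,u_T$ do not occur.

Let N = 8n+3. Write a point of $\{0,1\}^N$ as z = (U,j). Here $U=(u_i)_{i\in\{0,1\}^3}$ consists of eight *slots*, each holding a name, and j ∈ {0,1}³ selects a slot. The *owner* of z is own(z) = uⱼ. Write |s| for the parity of a bit string s. Slot i is even or odd according to |i|, so there are four slots of each kind.

The points owned by a name u form a connected subgraph of the hypercube. Indeed, from any such point we can change all unselected slots to u, one bit at a time, and then change j to 000. The owner stays u throughout.

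We impose three kinds of requirements.

**Edges.** For each hypercube edge Q whose endpoints have the same owner, require (Q,0) and (Q,1). These say that f differs at the endpoints, or equivalently that f(z) ⊕ |z| agrees at them. By connectedness, f meets all edge requirements if and only if

$$f(z)=g(\mathrm{own}(z))\oplus|z| \tag{3}$$

for some g : {0,1}ⁿ → {0,1}.

**Constants.** Fix points $z_F,z_T$ owned by $u_F,u_T$. Require $(\{z_F\},|z_F|)$ and $(\{z_T\},1\oplus|z_T|)$. Given (3), these say that $g(u_F)=0$ and $g(u_T)=1$.

**Clauses.** For each clause, form U as follows. Put its unnegated variables in even slots and its negated variables in odd slots. Fill the remaining even slots with $u_F$ and the remaining odd slots with $u_T$. Require

$$\bigl(\{U\}\times\{0,1\}^3,\ 1\oplus|U|\bigr).$$

Given (3), this says that g(uⱼ) = 1 ⊕ |j| for some j. Given the constant requirements, no filler slot has this property. So the requirement is met exactly when g satisfies the clause.

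Thus all requirements can be met if and only if the 3CNF is satisfiable. They are indexed by strings of polynomial length and computable in polynomial time. ∎

### Proof of Theorem A

*Hardness.* Use variables p₁,…,p_N,q. For each requirement (Q,b), form the test consisting of the literals that express p ∈ Q and q = b. Let Φ be the formula (1) for this system.

Conjoining $\Box^{2m}{=}(\vec p;q)$ adds the atom to every bag at depth 2m. By Lemma 2, the resulting formula is satisfiable under a witness f exactly when f meets all requirements. This proves hardness over arbitrary structures.

For serial structures we make two changes before forming (1).

1. For each variable r among p₁,…,p_N,q, add a column consisting of the element labelled r, the element labelled ¬r, and a new element labelled ⊤. No test contains both r and ¬r, so every old transversal extends uniquely to a new one.
2. Let K₁,…,Kₘ now list all columns. Take new variables d₁,…,dₘ, and conjoin dⱼ to λ(e) for every e ∈ Kⱼ.

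Let Φ′ be the resulting formula (1), and put

$$\Psi=\Phi'\wedge\Box^{2m}{=}(\vec p,\vec d;q).$$

Suppose Ψ is satisfiable in any structure, with witness f′. The labels of a transversal include every dⱼ. Hence f(z) = f′(z,1,…,1) meets all requirements.

Conversely, suppose f meets all requirements. Put

$$f'(z,\vec d)=f(z)\oplus\bigoplus_{j=1}^m(1\oplus d_j).$$

Build a tree of depth 2m by rule (2), except that a node A with A ∩ Kⱼ = ∅ gets the single child A. Add a loop at every leaf. This frame is serial.

Each leaf A meets every column at most once, so its literals are consistent by change 1. They have a satisfying valuation in which q = f′(p,d):

- If A meets every column, it is a transversal. Such a valuation exists because f meets all requirements.
- If A misses Kⱼ, its literals do not mention dⱼ. Satisfy them, and then set dⱼ to make the equation true.

Give each leaf such a valuation. By induction from the leaves, a node A at depth j satisfies $\nabla_{e,j+1}\cdots\nabla_{e,2m}\lambda(e)$ for all e ∈ A. The worlds reached from the root in 2m steps are the leaves. So the root satisfies Ψ[f′].

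*Membership.* For any formula φ and choice f, a satisfiable φ[f] has a tree model of depth at most |φ| and branching at most |φ|+1. To obtain it, unravel a model up to the modal depth. At each world keep one witness for each true diamond subformula. In the serial case also keep one arbitrary successor, and put loops at the last level.

We can therefore guess the truth tables in f and a model of exponential size, and check them in exponential time. ∎

## 5. The other lower bounds

By Lemma 3, it suffices to construct test systems. We always include all literals over the variables in use among the items.

A system whose only item is ⊥ is solvable exactly when its circuit is unsatisfiable. This recovers the coNP-hardness of [2], with no variables and no dependence atoms.

### 5.1 Pinned and free functions

Let δ be an item =(p₁,…,pₙ; q) with distinct variables, and let h ∈ C be n-ary. The tests

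$$\{\delta,\ \vec p=\vec b,\ q=h(\vec b)\},\qquad \vec b\in\{0,1\}^n,$$

in which the equations stand for literals, force the witness of δ to be h. We then call δ *pinned* to h.

Suppose k ≥ 1 and the number of variables is unrestricted. Fix finitely many members of Cₖ, including the identity. For each of them, include a pinned item on every tuple of distinct variables from a pool of polynomial size. Tests can then use these functions, equalities between variables, and the constants 0 and 1, which are variables fixed by literals.

A *free function* is an unpinned item on its own distinct variables. Equalities can connect these variables to any others.

Consequently, we may write a test as a conjunction of equations between terms built from variables, constants, pinned functions and free functions. The only restriction is that **each free function occurs at most once in each test**. Subterms are named by auxiliary variables.

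### 5.2 The second level

**Lemma 5.** Poor man's satisfiability is Σ₂ᵖ-hard if k ≥ 1 and 0,1 ∈ C. It is also Σ₂ᵖ-hard for every C if k ≥ 2.

*Proof.* We reduce from the truth of ∃x ∀y F(x,y), where F is a circuit and x = (x₁,…,xₙ).

First suppose 0,1 ∈ C. Take free unary functions $f_i^0,f_i^1,e_i$ for 1 ≤ i ≤ n. For each i, use the two separate tests

$$e_i(1)=f_i^0(0),\qquad e_i(f_i^1(0))=0. \tag{4}$$

For each pair (b,y) with F(b,y) = 0, use the test

$$f_n^{b_n}(\cdots f_1^{b_1}(0)\cdots)=1. \tag{5}$$

Suppose a choice solves the system. If $f_i^0(0)=f_i^1(0)=1$, then (4) gives both eᵢ(1) = 1 and eᵢ(1) = 0. So we can pick xᵢ with $f_i^{x_i}(0)=0$. For b = x, the left side of (5) is 0. Hence no y has F(x,y) = 0.

Conversely, suppose ∀y F(x,y) holds. Let $f_i^{x_i}$ be the identity and $f_i^{1-x_i}$ the constant 1. Let eᵢ be the constant 0 if xᵢ = 0, and the identity if xᵢ = 1. Then (4) holds. In every test (5) we have b ≠ x, so some function in the chain is the constant 1. All the functions preserve 1, so (5) holds.

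For k ≥ 2 and arbitrary C, use free binary functions instead. Read $f_i^c(t)$ as $f_i^c(t,1)$ and eᵢ(t) as eᵢ(t,0). The first direction is unchanged. In the second, the first projection supplies the identity and the second projection supplies the required constant. ∎

### 5.3 Wild pairs

We use Schaefer's expressibility theorem [13, Theorem 3.0]. Let S be a set of Boolean relations that are not all Horn, not all dual Horn, not all affine, and not all definable in 2CNF. Then every Boolean relation is definable by an existentially quantified conjunction of relations from S, with constants allowed.

**Lemma 6.** If (C,k) is wild, tests can express the computation of any Boolean circuit, with polynomial overhead.

*Proof.* Choose a finite G ⊆ Cₖ contained in none of E, V, L. Consider the graph of a function h.

- If it is Horn, it is closed under ∧, so h(x ∧ y) = h(x) ∧ h(y). Then h⁻¹(1) is empty or consists of all points above one point. So h ∈ E.
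- Dually, if it is dual Horn, then h ∈ V.
- If it is affine, then h ∈ L.
- If it is definable in 2CNF, then h commutes with coordinatewise majority. Suppose h(x) = h(y), and z agrees with x and y wherever these two agree. Then z = maj(x,y,z), so h(z) = h(x). Thus each nonempty fibre of h is a subcube. Two subcubes that partition the cube must be halves. So h is a constant or a literal, and h ∈ L.

Schaefer's theorem therefore applies to the graphs of the members of G. It gives a fixed definition of the graph of NAND by equations in pinned functions. Use one copy for each gate. Auxiliary variables are existentially quantified because a test only has to be satisfiable. ∎

For C = BF and k = 2, one can simply pin an atom to NAND.

**Lemma 7.** If (C,k) is wild, poor man's satisfiability is Σ₃ᵖ-hard. If also k = ∞, it is NEXP-hard.

*Proof.* Wildness implies k ≥ 2. Given ∃x ∀y ∃z F(x,y,z), take free binary functions s₁,…,sₙ. For each value of y, use the test

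$$\bigwedge_i x_i=s_i(0,1)\ \wedge\ F(x,y,z)=1,$$

which is available by Lemma 6. A choice fixes the same x in all tests, and projections realize every x. Each test chooses its own z. So the system is solvable exactly when the sentence is true.

Now let k = ∞. By Post's classification [12, 1], a clone that contains both constants and is contained in none of E, V, L contains all monotone functions. Apply this to the clone generated by C ∪ {0,1}. Replacing the two constants in a term by two new variables shows that every monotone function has the form H(x,0,1) with H ∈ C.

By disjunctive normal form, every Boolean function f(z) is a monotone function of z and its bitwise complement $\bar z$. Hence the functions

$$z\mapsto H(z,\bar z,0,1),\qquad H\in C,$$

are all the Boolean functions on $\{0,1\}^N$.

Take one free function H of arity 2N+2. For each requirement (Q,b) of Lemma 4, use the test saying that z ∈ Q and $H(z,\bar z,0,1)=b$. Lemma 6 supplies the complement. This system is solvable exactly when all requirements can be met. ∎

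### 5.4 Two variables

**Lemma 8.** For C = BF, poor man's satisfiability is Θ₂ᵖ-hard with two variables and arity at most 1.

*Proof.* Consider a clocked polynomial-time machine making logarithmically many SAT queries. On a given input, list the polynomially many answer sequences that lead to acceptance. For the i-th sequence, let Gᵢ be the conjunction, on disjoint variables, of the queries answered yes. Let Hᵢ be the disjunction of the queries answered no. The input is accepted exactly when, for some i, Gᵢ is satisfiable and Hᵢ is not.

Write G = ⋁ᵢ (sᵢ ∧ Gᵢ), with new inputs sᵢ, as a circuit of AND and NOT gates. Acceptance is equivalent to the following statement.

> (∗) G has a satisfying assignment in which sᵢ = 0 whenever Hᵢ is satisfiable.

We use only the variables p and q. Take two copies I and J of =(p;q), pinned to the identity and to negation. For each wire w, take a copy $P_w$ of =(p) and a copy $Q_w$ of =(q). For each AND gate with output w, take a copy $A_w$ of =(p;q). The remaining tests are as follows.

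1. For each wire w, use $\{P_w,I,Q_w\}$. This says that $P_w$ and $Q_w$ have the same constant witness, which we call $x_w$.
2. For a gate w = ¬u, use $\{P_u,J,Q_w\}$. This says $x_w=\neg x_u$.
3. For a gate w = u ∧ u′, use $\{\neg p,A_w,\neg q\}$, $\{p,A_w,Q_u\}$ and $\{P_{u'},A_w,Q_w\}$. The first two say that the witness of $A_w$ is $t\mapsto t\wedge x_u$. The third then says $x_w=x_u\wedge x_{u'}$.
4. For the output wire o, use $\{P_o,p\}$. This says $x_o=1$.
5. For each pair (i,y) with Hᵢ(y) = 1, use $\{P_{s_i},\neg p\}$. This says $x_{s_i}=0$.

The system is solvable exactly when (∗) holds. Lemma 3 introduces no further variables. ∎

## 6. Upper bounds

**Lemma 9.** Poor man's satisfiability is in coNP if k = 0, or if k = 1 and {0,1} ⊄ C.

*Proof.* In the second case, the unary part of C is {id}, {id,¬}, {id,0} or {id,1}. So in both cases a choice is described by one bit $x_\delta$ for each of the r occurrences δ of dependence atoms. The equation for δ is as follows.

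| Case | Equation | Type |
|---|---|---|
| k = 0 | $q=x_\delta$ | linear |
| {id} | $q=p$ | linear |
| {id,¬} | $q=p\oplus x_\delta$ | linear |
| {id,0} | $q=p\wedge x_\delta$ | Horn |
| {id,1} | $q=p\vee x_\delta$ | dual Horn |

For each bag B, let $H_B$ express B by these equations, using the shared bits x and a private copy of the propositional variables. By Lemmas 1 and 2, the formula is satisfiable exactly when $\bigwedge_B H_B$ is.

We show that if this conjunction is unsatisfiable, then at most r+1 of its conjuncts are already jointly unsatisfiable. Their bags can be guessed and their joint unsatisfiability checked in polynomial time, which proves the lemma.

*Linear case.* The values of x that extend to a solution of $H_B$ form an affine subspace of GF(2)ʳ or the empty set. Start with the whole space, and repeatedly intersect with one of these sets that makes the intersection smaller. After at most r+1 steps the intersection is empty.

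*Horn case.* Maintain a set Y of bits $x_\delta$ forced to be true, initially empty. Repeat the following.

- If some $H_B\wedge\bigwedge Y$ is unsatisfiable, record B and stop.
- Otherwise, if the least model of some $H_B\wedge\bigwedge Y$ makes a bit $x_\delta\notin Y$ true, record B and add that bit to Y.

If neither step applied, all the least models would agree on x and would combine into a model of $\bigwedge_B H_B$. So the procedure stops by the first rule, having recorded at most r+1 bags. Their formulas imply every bit in Y, and are therefore jointly unsatisfiable.

The dual Horn case is symmetric. ∎

**Lemma 10.** The Σ₂ᵖ, Σ₃ᵖ, PSPACE and NEXP upper bounds of Theorem C hold.

*Proof.* As in [14, 8], we first guess a choice f. We must check that its witnesses lie in C.

- For finite k, this is a lookup in a fixed table.
- For tame (C,∞), describe a witness by its set of essential variables and its value at the zero vector. By Post's list of the subclones of E, V and L [1], membership in C depends only on that value, on whether there are zero, one or more essential variables, and on the parity of their number.
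- For wild (C,∞), use truth tables. By Post's classification, every clone is defined by finitely many conditions of the forms "preserves a given relation", "lies above some projection" and "lies below some projection" [1]. Each can be checked in time polynomial in the table.

In the third case, the membership argument of Theorem A gives NEXP.

In the first two cases, f has polynomial size. So does φ[f], since parity has formulas of quadratic size. Ladner's theorem [6] gives PSPACE.

Suppose in addition that ∨ is absent. Selecting the disjuncts of ⊔ leaves a poor man's formula. By Lemma 2, satisfiability then says that there is a choice f such that, for every bag B, some valuation satisfies B[f]. This is a Σ₃ᵖ condition.

If (C,k) is tame, B[f] is a Horn formula, a dual Horn formula or a linear system, according as Cₖ lies in E, V or L. Its satisfiability is decidable in polynomial time, which gives Σ₂ᵖ. ∎

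**Lemma 11.** Let C = BF. Poor man's satisfiability is in Θ₂ᵖ if v is finite. It is in coNP if v ≤ 1, if a = 0, or if both a and min(k,v) are finite.

*Proof.* Delete repeated arguments from each dependence atom. This preserves its meaning and bounds its arity by min(k,v).

Let v be finite. Then a choice has polynomial size. An unsatisfiable B[f] has an unsatisfiable subset of size at most 2ᵛ, obtained by keeping one violated member for each valuation.

Call a set of at most 2ᵛ atomic occurrences *present* if it is contained in some bag. There are polynomially many candidates, and presence is an NP property that does not depend on f. The formula is satisfiable exactly when some choice makes every present set satisfiable.

Now use the standard census technique. Binary search with logarithmically many NP queries finds the number t of present sets. One further query asks for t distinct present sets, paths certifying their presence, and a choice making each of them satisfiable. Such a list necessarily contains all present sets. This proves membership in Θ₂ᵖ.

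If v ≤ 1, every atom of positive arity is =(p;p) and can be replaced by ⊤. This case and the case a = 0 thus follow from Lemma 9 with k = 0.

Finally, suppose a and min(k,v) are finite. Then the number of choices is bounded by a constant. Each B[f] consists of literals, constants and boundedly many equations of bounded arity, so its satisfiability is decidable in polynomial time. Unsatisfiability of the formula is certified by one failing bag for each choice. ∎

## 7. Proofs of Theorems B and C

**Theorem C.** The upper bounds are Lemmas 9 and 10.

Without disjunction, coNP-hardness was noted at the start of Section 5. Lemma 5 covers the second row, and Lemma 7 covers the last two rows. These lower bounds persist when disjunctions are added.

The two remaining lower bounds hold without dependence atoms. With ⊔, satisfiability is Σ₂ᵖ-hard [8, Theorem 3.4]. With ∨, it is PSPACE-hard [6]. ∎

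**Theorem B.** The first row follows from Theorem A and Lemma 10. The second and third rows follow from Theorem C, since (BF,1) is tame and (BF,k) is wild for k ≥ 2. The fourth row follows from Lemmas 8 and 11.

In every other case, k = 0, or v ≤ 1, or a = 0, or both a and min(k,v) are finite. Lemmas 9 and 11 give membership in coNP. Hardness holds already with no variables and no dependence atoms. ∎

## 8. The remaining operator sets

Lohmann and Vollmer consider all sets M of operators from {□, ◇, ∧, ∨, ⊔, ¬, ⊤, ⊥, =}, where ¬ is atomic negation and = stands for dependence atoms. If M does not contain =, then C and k play no role. The other sets not covered by Theorem C are handled by adapting arguments from [8].

**Proposition 12.** Suppose M contains = but not all of □, ◇, ∧, ¬. For every C and k, the following hold.

1. If ¬ ∉ M, satisfiability is polynomial-time equivalent to that for M ∖ {=}.
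2. If ∧ ∉ M, it is in P.
3. If ∧, ¬ ∈ M, it is NP-complete when M contains a disjunction, or when k ≥ 2 and every h ∈ C satisfies h(x,…,x) = x. Otherwise it is in P.

*Proof.* (1) Making every variable true at every world satisfies all atomic formulas other than ⊥. It therefore preserves the truth of negation-free formulas. So dependence atoms can be replaced by a variable without affecting satisfiability.

(2) Every atomic formula other than ⊥ is satisfiable, and so is every □ψ. The formula ◇ψ is satisfiable exactly when ψ is. A disjunction is satisfiable exactly when one disjunct is.

(3) Here M contains at most one modality. If it is □, evaluate at a world without successors, which replaces each outermost □ψ by ⊤. So assume that □ does not occur.

We then only need teams with at most one world, on which the two disjunctions agree. Guess a disjunct of each disjunction. The resulting tableau has linear size, and each atomic occurrence lies in just one bag. Thus an atom only requires its arguments and value to lie on the graph of some member of C.

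Nullary atoms impose no condition. At positive arity, projections allow all tuples except (0,…,0;1) and (1,…,1;0). The tuple (b,…,b;1−b) is allowed exactly when some unary member of C sends b to 1−b. So each atom amounts to a subset, determined by C, of the two clauses

$$\bigwedge_i p_i\to q,\qquad q\to\bigvee_i p_i.$$

This gives membership in NP. With a disjunction, the problem contains propositional satisfiability.

Without disjunctions, all bags are Horn, dual Horn or in 2CNF, unless both clauses are present and k ≥ 2. Both clauses are present exactly when every h ∈ C satisfies h(x,…,x) = x.

In that remaining case, =(p,p′;q) says that q ∈ {p,p′}. Two such atoms, with their values fixed to 0 and to 1, express p ≠ p′. The atom itself says that p, p′ and ¬q are not all equal. So we can express Not-All-Equal 3SAT, which is NP-complete [13]. ∎
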